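\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ol}{\overline}
\newcommand{\on}{\operatorname}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Cartier cycles and morphisms of CohFT algebras]{Cartier cycles on the moduli space of scaled lines and morphisms of CohFT algebras}
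\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Cartier boundary cycles of every codimension on the moduli space of stable scaled $n$-marked lines, extending a theorem of Nguyen, Woodward and Ziltener on divisors. We show that their classes are exactly the homology classes that have a dual cohomology class, and that these form a copy of the integral cohomology of the moduli space of stable genus zero curves with $n+2$ markings. Finally we answer a question of the same authors: every formal map of CohFT algebras whose linearizations are homomorphisms comes from a unique morphism of CohFT algebras.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In genus zero a cohomological field theory (CohFT) carries the same information as its potential, and the only constraint on the potential is associativity. This theorem of Kontsevich and Manin \cite{KM} rests on Keel's description \cite{Keel} of the cohomology of the moduli space $\ol M_n$ of stable genus zero curves. Nguyen, Woodward and Ziltener \cite{NWZ} introduced {\em morphisms of CohFT algebras}, the main example being the quantum Kirwan morphism \cite{W}. For morphisms the role of $\ol M_n$ is played by the moduli space $\ol M_{n,1}(\bA)$ of {\em stable scaled lines} of Ziltener \cite{Zi} and Ma'u-Woodward \cite{MW}. This space is singular for $n\ge4$, and the splitting axiom is imposed only along the boundary divisors that are Cartier. By \cite[Theorem 5.1]{NWZ}, the linear relations satisfied by these divisors form the kernel of an incidence map $t$ from partitions to subsets. The same paper asks which formal maps arise from morphisms, and points out that an answer requires going beyond divisors \cite[Remark 2.17]{NWZ}. Since then Zahariuc \cite{Za} has constructed a small resolution of $\ol M_{n,1}(\bA)$, and Ilin-Kamnitzer-Li-Przytycki-Rybnikov \cite{IKLPR} have shown that $\ol M_{n,1}(\bA)$ is a degeneration of $\ol M_{n+2}$. To our knowledge the Cartier condition has not been treated in higher codimension, and the question on morphisms has remained open.

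In this paper we extend the theorem on divisors to cycles of every codimension, with integer coefficients. The Cartier condition has a local and a cohomological form, which differ in higher codimension, and we treat both. Call a combination of boundary strata {\em Cartier} if it is locally a combination of proper intersections of Cartier boundary divisors. We show that the relations on Cartier cycles of codimension $k$ form the kernel of an incidence map $t_k$ from the strata of $\ol M_{n,1}(\bA)$ to those of $\ol M_{n+2}$, and that explicit relations with one, two and four terms suffice (Theorem \ref{main}). The case $k=1$ is the theorem of \cite{NWZ}. We then show that a homology class has a dual cohomology class if and only if it is represented by a Cartier cycle, if and only if it is annihilated by certain products of two divisors. These classes form a direct summand isomorphic to $H^*(\ol M_{n+2})$ (Theorem \ref{dual}). One step in the proof is the Keel-type presentation suggested in \cite[Remark 2.17]{NWZ}.

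In the last part of the paper we prove the analog for morphisms of the theorem of Kontsevich and Manin. Morphisms of CohFT algebras correspond bijectively to formal maps that preserve the products on the tangent spaces (Theorem \ref{class} and Corollary \ref{curved}). For flat morphisms, the composition defined in \cite{NWZ} by means of doubly scaled lines always exists, is unique, and is the composition of formal maps (Theorem \ref{compose}).

Several of the methods come from elsewhere. The comparison with $\ol M_{n+2}$ was suggested by the degeneration in \cite{IKLPR}, although the proofs do not use it. The local computation uses equivariant multiplicities \cite{Br}, as Katz-Payne \cite{KP} do for toric varieties. Our monomial basis is modelled on those of Yuzvinsky \cite{Y} and Feichtner-Yuzvinsky \cite{FY} for smooth wonderful models; for the nef generators and triangular pairings in that setting see Backman-Eur-Simpson \cite{BES} and Pagaria-Pezzoli \cite{PP}. The use of higher Chow groups to find the relations among strata follows Bae-Schmitt \cite{BS}, see also Newman \cite{Ne}.

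\section{Moduli of scaled lines}

In this section we fix a notation that covers stable curves and scaled lines at once, and recall the facts that we need. Homology and cohomology have integer coefficients until Section \ref{morphisms}.

Let $B$ be a finite set with at least two elements, one of which may be a special symbol $*$. The elements other than $*$ are called {\em markings}, and we write $S^*=S\cup\{*\}$. If $*\notin B$, let $X_B\cong\ol M_{|B|+1}$ be the moduli space of stable genus zero curves marked by $B$ and a root. If $B=N^*$, let $X_B\cong\ol M_{|N|,1}(\bA)$ be the moduli space of stable scaled lines marked by $N$ and a root \cite[Definition 2.7]{NWZ}.

We describe a smooth curve by the positions $z_i\in\C$ of its markings, with the root at infinity, and by the scaling $dz/\tau$ if $*\in B$. These data are taken up to translation and a common scalar. The locus of smooth curves is then the complement in $\P^{|B|-2}$ of the hyperplanes defined by the linear forms
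$$\ell_{ij}=z_i-z_j,\qquad \ell_{i*}=\tau .$$
The first index of $\ell$ is always a marking.

\begin{definition} {\rm (Blocks and trees)}
\begin{enumerate}
\item A {\em block} is a subset of $B$ with at least two elements. It is {\em starred} if it contains $*$, and {\em plain} otherwise. Two blocks are {\em compatible} if one contains the other or they have no marking in common.
\item Let $\cN$ be a set of pairwise compatible blocks and $v\in\cN$. The {\em inputs} of $v$ are the maximal blocks of $\cN$ properly contained in $v$, together with the elements of $v$ lying in none of these. We denote the set of inputs by $\cN(v)$. It has at least two elements.
\item A {\em tree} is a set $\Gamma$ of pairwise compatible blocks, containing $B$, such that if one input of $v\in\Gamma$ is a starred block then all of them are. Its blocks are also called {\em vertices}. A starred vertex $v$ is {\em colored} if $*\in\Gamma(v)$, and {\em infinite} if its inputs are starred blocks.
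\end{enumerate}
\end{definition}

To an irreducible component of a curve we assign the set of markings whose path to the root meets that component, and we add $*$ if the scaling on the component is non-zero. This identifies combinatorial types with trees. On a scaled line the plain, colored and infinite vertices are the components with zero, non-degenerate and infinite scaling.

Let $X_\Gamma$ be the closure of the stratum of type $\Gamma$. For a block $b\ne B$, let $\Delta_b$ be the sum of the codimension one strata $X_\Gamma$ with $b\in\Gamma$.

\begin{example}
Let $B=N^*$. The boundary divisors $D_I$ of type I have the trees $\{B,I\}$. The divisors $D_P$ of type II, indexed by the non-trivial partitions $P$ of $N$, have the trees $\{B\}\cup\{S^*\mid S\in P\}$. Thus $\Delta_I=D_I$ and $\Delta_{S^*}=\sum_{P\ni S}D_P$.
\end{example}

The following facts are classical for stable curves. For scaled lines they are in \cite[Section 10]{MW} and \cite[Sections 2 and 4]{NWZ}.

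\begin{proposition} \label{facts} {\rm (Structure of the moduli spaces)} The space $X_B$ is a normal projective variety with the following properties.
\begin{enumerate}
\item Gluing identifies $X_\Gamma$ with $\prod_{v\in\Gamma}X_{\Gamma(v)}$, compatibly with the stratifications. If $*\in B$, the codimension of $X_\Gamma$ is the number of uncolored vertices.
\item The ratios $\ell_{ij}/\ell_{ik}$ extend to forgetful morphisms $X_B\to\P^1$, and
\begin{equation} \label{div}
\on{div}(\ell_{ij}/\ell_{ik})=\sum_{\{i,j\}\subset b\ne B}\Delta_b-\sum_{\{i,k\}\subset b\ne B}\Delta_b .
\end{equation}
\item Let $v$ be a component of a nodal curve. Choose a coordinate $z'$ on it with a pole in the direction of the root, such that the scaling is $dz'$ if $v$ is colored. Let $z_i'$ be the special point leading to the marking $i\in v$. Put $\tau'=1$ if $v$ is colored and $\tau'=0$ if $v$ is infinite. For $i,j,k\in v$, the value of $\ell_{ij}/\ell_{ik}$ is obtained by substituting $(z',\tau')$, unless this gives $0/0$.
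\item If $|N|\ge2$, forgetting the scaling and recording the {\em differences} $\ell_{ij}/\ell_{i*}$ embeds $X_{N^*}$ in $X_N\times\prod\P^1$.
\end{enumerate}
\end{proposition}

From Keel \cite{Keel} we use that $H^*(\ol M_m)$ is a free abelian group, that it is generated as a ring by the boundary divisors, and that the cycle map is an isomorphism for every product of spaces $\ol M_m$.

\section{Local structure of boundary cycles} \label{local}

In this section we define Cartier cycles and find the relations imposed on them by the toric charts. Here and in the next section $N=\{1,\ldots,n\}$ and $B=N^*$.

Let $\Gamma$ be a tree. For $b\in\Gamma-\{B\}$, let $y_b$ be the gluing parameter of the node leading from $b$ towards the root. The variety $V(\Gamma)\subset\C^{\Gamma-\{B\}}$ of {\em balanced labellings} is defined by the following condition: for each infinite vertex $v$, the product of the gluing parameters along a path from $v$ to a colored vertex $c\subset v$ is independent of $c$. It is a normal toric variety, whose torus consists of the labellings with no zero entry. Near the open stratum of type $\Gamma$, the space $X_B$ is isomorphic to the product of this stratum with $V(\Gamma)$, and the node $b$ persists exactly where $y_b=0$. See \cite[Proposition 4.4 and Theorem 4.12]{NWZ}.

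The character lattice of the torus has a basis $s_v$ indexed by the uncolored vertices. Here $s_v$ is the weight of $y_v$ if $v$ is plain, and the weight of the product above if $v$ is infinite. Put $s_v=0$ for colored $v$. The weight of $y_b$ is then
\begin{equation} \label{weights}
\chi_b=\begin{cases}s_b&\text{if $b$ is plain,}\\ s_v-s_b&\text{if $b$ is an input of the infinite vertex $v$.}\end{cases}
\end{equation}

\begin{lemma} \label{cartier}
The divisor $\Delta_b$ is Cartier. In the chart $V(\Gamma)$ it is $\on{div}(y_b)$ if $b\in\Gamma$, and zero otherwise.
\end{lemma}

\begin{proof}
The supports agree. Let $\Gamma_0\subset\Gamma$ be a tree of codimension one. Setting $y_c=u$ for $c\in\Gamma_0$ and $y_c=1$ otherwise defines a primitive one-parameter subgroup, whose limit as $u\to0$ lies in the open orbit of the divisor given by $\Gamma_0$. So $y_b$ vanishes to order one on this divisor if $b\in\Gamma_0$.
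\end{proof}

\begin{definition} {\rm (Cartier boundary cycles)}
Let $\cG_k$ be the set of trees of codimension $k$. A {\em boundary cycle} of codimension $k$ is a sum
$$Z=\sum_{\Gamma\in\cG_k}l(\Gamma)X_\Gamma,\qquad l\in\Z^{\cG_k}.$$
It induces a torus-invariant cycle $Z_{\Gamma'}$ on each chart $V(\Gamma')$. We say that $Z$ is {\em Cartier} if each $Z_{\Gamma'}$ is an integer combination of intersection cycles $D_1\cdots D_k$, where the $D_i$ are invariant Cartier divisors whose supports meet in codimension $k$.
\end{definition}

For $k=1$ this is the usual notion.

\begin{definition} {\rm (Branching and splitting)}
\begin{enumerate}
\item A tree is {\em branched} at $v$ if at least two inputs of $v$ are infinite vertices. In an unbranched tree the infinite vertices form a chain, and the smallest one is called the {\em last}.
\item Let $c\ne B$ be a colored vertex of $\Gamma$. Divide its inputs other than $*$ into two non-empty groups, and let $c_1,c_2$ be the unions of the two groups with $*$ added. Replacing $c$ by $c_1,c_2$ gives a tree $\Gamma^c$ with the same uncolored vertices, which we call a {\em splitting} of $\Gamma$ at $c$.
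\end{enumerate}
\end{definition}

\begin{proposition} \label{localrel} {\rm (Local relations)} The coefficients of a Cartier boundary cycle satisfy the following relations, for all choices of splittings.
\begin{enumerate}
\item If $\Gamma$ is branched, then $l(\Gamma)=0$.
\item If $\Gamma$ is unbranched and $c$ is a colored input of an infinite vertex other than the last, then $l(\Gamma)=l(\Gamma^c)$.
\item If $\Gamma$ is unbranched and $c,d$ are distinct inputs of the last infinite vertex, then
$l(\Gamma)-l(\Gamma^c)-l(\Gamma^d)+l(\Gamma^{cd})=0$.
\end{enumerate}
\end{proposition}

We prove this using equivariant multiplicities \cite[Section 4]{Br}. An invariant cycle $Y$ in $V(\Gamma)$ has a class $[Y]$ in the equivariant Chow ring of the ambient affine space, which is the polynomial ring in the $s_v$. Its multiplicity is the rational function $e(Y)=[Y]/\prod_b\chi_b$. If $Y$ is an affine space with coordinates of weights $\theta_1,\ldots,\theta_r$, then $e(Y)=1/(\theta_1\cdots\theta_r)$.

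\begin{lemma} \label{vanish}
If $Z$ is Cartier and $\Gamma$ is branched at $v$, then $e(Z_\Gamma)$ vanishes along the hyperplane $s_v=0$.
\end{lemma}

\begin{proof}
The variety $V(\Gamma)$ is cut out by $|\Gamma(u)|-1$ binomials of weight $s_u$ for each infinite vertex $u$, which compare one path through each input of $u$. The number of equations is the codimension. They define a generically reduced scheme, since on the ambient torus they define a subgroup. Hence $[V(\Gamma)]=\prod_u s_u^{|\Gamma(u)|-1}$.

By \eqref{weights}, the weights $\chi_b$ proportional to $s_v$ are those of the colored inputs of $v$, and there are at most $|\Gamma(v)|-2$ of these. So $e(V(\Gamma))$ vanishes along $s_v=0$. Every invariant Cartier divisor on $V(\Gamma)$ is the divisor of a character, and intersecting with it multiplies equivariant classes by that character. Therefore $e(Z_\Gamma)$ is a polynomial multiple of $e(V(\Gamma))$.
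\end{proof}

\begin{proof}[Proof of Proposition \ref{localrel}]
(a) The cycle $Z_\Gamma$ is $l(\Gamma)$ times the origin, so $e(Z_\Gamma)=l(\Gamma)$. This is zero by Lemma \ref{vanish}.

(b) Let $c$ be an input of $v$, and put $\Gamma'=\Gamma\cup\{c_1,c_2\}$. In this tree $c$ is infinite, so $\Gamma'$ has codimension $k+1$ and is branched at $v$. The cycle $Z_{\Gamma'}$ is a combination of invariant curves. Such a curve is a line, and its tree is obtained from $\Gamma'$ in one of three ways. One may delete a plain vertex $u$, which gives the weight $s_u$. One may delete an infinite input $u'$ of a vertex $u$, which gives the weight $s_u-s_{u'}$. Or one may delete all the inputs of a vertex $u$ if they are all colored, which gives the weight $s_u$.

None of these weights is proportional to $s_v$. Only two involve $s_c$, namely $s_c$ for the tree $\Gamma$ and $s_v-s_c$ for the tree $\Gamma^c$. On $s_v=0$, the function $e(Z_{\Gamma'})$ is therefore $(l(\Gamma)-l(\Gamma^c))/s_c$ plus terms independent of $s_c$. Now apply Lemma \ref{vanish}.

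(c) Let $v$ be the last infinite vertex and put $\Gamma'=\Gamma\cup\{c_1,c_2,d_1,d_2\}$. This tree has codimension $k+2$ and is branched at $v$. We have
$$V(\Gamma')\cong\{y_cy_{c_1}=y_dy_{d_1}\}\times\C^{k-1},$$
where the last coordinates are the $y_b$ for the uncolored vertices $b\ne B$ of $\Gamma$. Their weights do not involve $s_c,s_d$ and are not proportional to $s_v$. The cycle $Z_{\Gamma'}$ is a combination of coordinate planes. The four planes in the first factor correspond to $\Gamma,\Gamma^c,\Gamma^d,\Gamma^{cd}$, and have the weights
$$(s_c,s_d),\quad(s_v-s_c,s_d),\quad(s_c,s_v-s_d),\quad(s_v-s_c,s_v-s_d).$$
On $s_v=0$, the coefficient of $1/(s_cs_d)$ in $e(Z_{\Gamma'})$ is thus the alternating sum in the statement. It vanishes by Lemma \ref{vanish}.
\end{proof}

\section{Global description of boundary cycles}

In this section we show that there are no further conditions. Let $B'$ be the set $B$ with $*$ regarded as an ordinary marking, so that $X_{B'}=\ol M_{n+2}$. The sets $B$ and $B'$ have the same blocks, but two blocks with intersection $\{*\}$ are compatible only for $B$. Let $\cT_k$ be the set of trees of codimension $k$ on $B'$. Its elements are the sets of $k+1$ blocks, including $B$, that are pairwise nested or disjoint. Define the incidence map
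$$t_k:\Z^{\cG_k}\to\Z^{\cT_k},\qquad (t_km)(T)=\sum_{\Gamma\supset T}m(\Gamma),$$
and the boundary cycles
$$\Delta_T=\sum_{\Gamma\in\cG_k,\ \Gamma\supset T}X_\Gamma,\qquad T\in\cT_k.$$
A {\em relation} is an element $m\in\Z^{\cG_k}$ such that $\sum m(\Gamma)l(\Gamma)=0$ for every Cartier cycle $\sum l(\Gamma)X_\Gamma$.

\begin{theorem} \label{main} {\rm (Relations on Cartier boundary cycles)}
For all $n$ and $k$, the group of relations on the Cartier boundary cycles of codimension $k$ in $\ol M_{n,1}(\bA)$ is $\ker t_k$. Moreover, the following conditions on a boundary cycle are equivalent:
\begin{enumerate}
\item it is Cartier;
\item it satisfies the relations of Proposition \ref{localrel};
\item it is an integer combination of the cycles $\Delta_T$, $T\in\cT_k$.
\end{enumerate}
\end{theorem}

\begin{example}
The map $t_1$ is the identity on divisors of type I and is the map $t$ of \cite{NWZ} on divisors of type II. In this case only the four-term relations occur, and we recover \cite[Theorem 5.1]{NWZ}. The threefold $\ol M_{4,1}(\bA)$ shows all three kinds of relation. Its $25$ boundary divisors are subject to three four-term relations, and its $81$ boundary curves to six two-term relations. Its three singular points give one-term relations.
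\end{example}

\begin{lemma} \label{proper}
For $T\in\cT_k$, the divisors $\Delta_b$ with $b\in T-\{B\}$ meet in codimension $k$, and their intersection cycle is $\Delta_T$. All the trees occurring in $\Delta_T$ have the same uncolored vertices.
\end{lemma}

\begin{proof}
The starred blocks of $T$ form a chain $B=b_0\supsetneq\cdots\supsetneq b_r$. In any tree $\Gamma\supset T$, the blocks $b_0,\ldots,b_{r-1}$ and the $k-r$ plain blocks of $T$ are uncolored. So $\Gamma$ has codimension at least $k$, with equality if and only if it has no other uncolored vertices. In that case $b_r$ is colored, and the balanced condition expresses the remaining gluing parameters as monomials in the $y_b$, $b\in T-\{B\}$. The latter are therefore coordinates on $V(\Gamma)\cong\C^k$. By Lemma \ref{cartier} the intersection multiplicity is one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{proper} shows that (c) implies (a), and Proposition \ref{localrel} shows that (a) implies (b).

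Assume (b). Sort the trees in $\cG_k$ by their sets of uncolored vertices. Each local relation and each $\Delta_T$ involves only one such set $\Sigma$, so we may assume that $l$ is supported on the trees with a given $\Sigma$. By the one-term relations we may assume that these trees are unbranched. If $\Sigma$ has no starred block, the only such tree is $T=\Sigma\cup\{B\}$, and $X_T=\Delta_T$.

Otherwise let $b_0\supsetneq\cdots\supsetneq b_{r-1}$ be the starred blocks of $\Sigma$. By an {\em atom} we mean a maximal plain block of $\Sigma$, or a marking lying in no plain block of $\Sigma$. Let $A_j$ be the set of atoms for which $b_j$ is the smallest of these starred blocks containing the atom. To give a tree with uncolored vertices $\Sigma$ is to give a partition $P_j$ of each $A_j$, with $P_{r-1}$ non-trivial; the parts of $P_j$ give the colored inputs of $b_j$. By the two-term relations, $l$ depends only on the partition $P=P_{r-1}$ of $A=A_{r-1}$.

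For a non-empty proper subset $S\subset A$, let $g_S(P)$ be $1$ if $S\in P$ and $0$ otherwise. This is the coefficient function of $\Delta_T$ for $T=\Sigma\cup\{b_r\}$, where $b_r$ is the union of the atoms in $S$ with $*$ added. It remains to write $l$ as an integer combination of the $g_S$.

The sum of the $g_S$ over the sets $S$ containing a fixed atom is the constant $1$. So we may assume that $l$ vanishes on the partition into singletons. For $2\le|S|<|A|$, let $P_S$ be the partition into $S$ and singletons. After subtracting $\sum_S l(P_S)g_S$, we may assume that $l$ vanishes on every partition with at most one part that is not a singleton. On any other partition, a four-term relation expresses the value of $l$ through its values on finer partitions. By descending induction on the number of parts, $l=0$. This proves (c).

Finally, $m$ is a relation if and only if it pairs to zero with every $\Delta_T$, that is, if and only if $t_km=0$.
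\end{proof}

\section{Dual cohomology classes}

In this section we turn to the cohomological form of the Cartier condition. Let $X=\ol M_{n,1}(\bA)$. A class $\beta\in H^*(X)$ is {\em dual} to $z\in H_*(X)$ if $z=\beta\cap[X]$. Let $x_b\in H^2(X)$ be the first Chern class of $\Delta_b$, and let $J\subset H^*(X)$ be the ideal generated by the products $x_bx_c$ with $b\cap c=\{*\}$.

\begin{theorem} \label{dual} {\rm (Classes with a dual)}
The following conditions on $z\in H_{2j}(X)$ are equivalent:
\begin{enumerate}
\item $z$ is the class of a Cartier boundary cycle;
\item $z$ has a dual cohomology class;
\item a non-zero multiple of $z$ has a dual cohomology class;
\item $x_bx_c\cap z=0$ whenever $b\cap c=\{*\}$.
\end{enumerate}
These classes form a direct summand of $H_*(X)$ whose annihilator is $J$. The kernel of the cap product with $[X]$ is also $J$, and there is an isomorphism of graded rings
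$$H^*(X)/J\cong H^*(\ol M_{n+2}).$$
The group $J\cap H^{2j}(X)$ is non-zero exactly for $2\le j\le n-2$.
\end{theorem}

\begin{example}
By Proposition \ref{ring} below, the even Betti numbers of $\ol M_{5,1}(\bA)$ are $1,42,152,67,1$. Those of $\ol M_7$ are $1,42,127,42,1$. So there are $25$ independent relations in codimension one, and $25$ more in codimension two.
\end{example}

We prove the theorem at the end of the section, after computing the homology groups and the cohomology ring.

\subsection{Homology}

\begin{lemma} \label{chow} Let $Y$ be a projective variety, possibly reducible.
\begin{enumerate}
\item Suppose that $Y$ has a filtration by closed subsets whose successive differences are disjoint unions of vector bundles over products of spaces $\ol M_m$. Then the cycle map $A_*(Y)\to H_*(Y)$ is an isomorphism. These groups are free, and their total rank is the sum of the total ranks for the bases of the bundles.
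\item Suppose that $Y$ is stratified by complements of affine hyperplane arrangements, the closure of each stratum being a union of strata. Then $A_j(Y)$ is generated by the closed strata of dimension $j$. The relations are generated by the divisors, on the closed strata of dimension $j+1$, of the functions that are invertible on the open stratum.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Keel's results and homotopy invariance, the cycle map from the Chow groups of each difference to its Borel-Moore homology is an isomorphism of free groups. The long exact sequences in homology therefore break into short exact sequences. Comparing them with the right exact localization sequences of Chow groups proves the claim by induction.

(b) We use the localization sequence and homotopy invariance for higher Chow groups \cite{Bl}. Let $U$ be an arrangement complement. Since $U$ is open in an affine space, $CH^c(U)=0$ for $c\ge1$. We claim that $CH^c(U,1)=0$ for $c\ge2$. This holds for affine space. If $U$ is obtained from $U'$ by removing one more hyperplane $H$, it follows from the exact sequence
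$$CH^c(U',1)\to CH^c(U,1)\to CH^{c-1}(U'\cap H)=0 .$$
Let $Y^p$ be the union of the strata of dimension at most $p$. By localization, $A_j(Y^{p-1})\to A_j(Y^p)$ is surjective for $p\ge j+1$ and bijective for $p\ge j+2$. Finally, a $j$-cycle on $Y^j$ vanishes in $A_j(Y^{j+1})$ if and only if it is a sum of divisors of rational functions, one on each closed stratum of dimension $j+1$. These functions can have no zeros or poles on the open strata.
\end{proof}

For a set of markings $S$, let $r(S)$ be the total rank of $H_*(X_S)$. If $|S|=1$, we take $X_S$ to be a point. A {\em vertex relation} is the cycle obtained from \eqref{div} on one factor $X_{\Gamma(v)}$ of a stratum $X_\Gamma$ by taking the product with the other factors.

\begin{proposition} \label{homology} {\rm (Presentation of the homology)}
The group $H_*(X_B)\cong A_*(X_B)$ is free. It is generated by the classes $[X_\Gamma]$, subject only to the vertex relations. If $B=N^*$, its rank is
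\begin{equation} \label{rank}
\sum_P r(P)\prod_{S\in P}r(S),
\end{equation}
where $P$ runs over all partitions of $N$.
\end{proposition}

\begin{proof}
Let $U_S\subset X_{S^*}$ be the open set where all differences are finite. For $|S|=1$ it is a point. For $|S|\ge2$, Proposition \ref{facts} (d) identifies it with the closure of the locus of smooth curves in $X_S\times(\C^S/\C)$. This closure is the pull-back of the tautological line bundle under Kapranov's morphism $X_S\to\P(\C^S/\C)$, which is the map $p_S$ of Lemma \ref{hyperplane} below.

For a partition $P$ of $N$, let $U_P\subset X_{N^*}$ be the locus where the difference of two markings is finite exactly when they lie in the same part. Gluing gives
\begin{equation} \label{UP}
U_P\cong X_P\times\prod_{S\in P}U_S .
\end{equation}
The union of the $U_P$ with $|P|\ge p$ is closed, so Lemma \ref{chow} (a) applies and gives the rank \eqref{rank}. If $*\notin B$, it applies trivially.

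Each open stratum is a product of arrangement complements. Its invertible functions are generated by the constants and the ratios $\ell_{ij}/\ell_{ik}$ on the factors. Now apply Lemma \ref{chow} (b).
\end{proof}

\subsection{The cohomology ring}

Here $B$ may or may not contain $*$. For a block $b$ and a marking $i\in b$, the forms $\ell_{ij}$ with $j\in b-\{i\}$ define a rational map $p_b$ from $X_B$ to $\P^{|b|-2}$. Up to a linear change of coordinates it is independent of $i$. The map $p_B$ is birational.

\begin{lemma} \label{hyperplane} Each $p_b$ is a morphism. Let $h_b$ be the pull-back of the hyperplane class, and put $x_B=-h_B$.
\begin{enumerate}
\item We have $h_b=-\sum_{c\supset b}x_c$.
\item Let $v$ be the smallest vertex of a tree $\Gamma$ that contains $b$. The restriction of $h_b$ to $X_\Gamma$ is pulled back from the factor $X_{\Gamma(v)}$. If $b=v$, it is the pull-back of the class $h_{\Gamma(v)}$ of this factor.
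\end{enumerate}
\end{lemma}

\begin{proof}
At any point each ratio $\ell_{ij}/\ell_{ik}$ or its inverse is regular. So for some $k\in b-\{i\}$, all the ratios with $j\in b-\{i\}$ are regular, and $p_b$ is a morphism.

Put $F_j=\sum_{\{i,j\}\subset c\ne B}\Delta_c$. By \eqref{div}, the pull-back of the hyperplane $\ell_{ij}=0$ is $F_j-\min_kF_k$, where the minimum is taken coefficientwise over $k\in b-\{i\}$. The tree of a prime boundary divisor has at most one block other than $B$ containing $i$. Hence $\min_kF_k=\sum_{b\subset c\ne B}\Delta_c$. Taking $b=B$ shows that $F_j$ represents $h_B$, and (a) follows.

For (b), use the coordinates $(z',\tau')$ of Proposition \ref{facts} (c) on the component $v$. If all the $\ell_{ij}(z',\tau')$ with $j\in b-\{i\}$ vanished, then $b$ would be contained in an input of $v$, contrary to the choice of $v$. So on the open stratum $p_b$ is given by these forms, and it depends only on the factor $X_{\Gamma(v)}$. More precisely, it is one of the maps $p$ of that factor followed by a linear embedding, and for $b=v$ this map is $p_{\Gamma(v)}$. By continuity the same holds on $X_\Gamma$.
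\end{proof}

\begin{definition} {\rm (Admissible exponents)}
Let $a=(a_b)$ be a family of non-negative integers indexed by the blocks, with support $\cN$. It is {\em admissible} if the blocks of $\cN$ are pairwise compatible and $a_b\le|\cN(b)|-2$ for all $b\in\cN$. We write $x^a=\prod x_b^{a_b}$ and $h^a=\prod h_b^{a_b}$. The {\em height} of $a$ is $\sum a_b|b|$.
\end{definition}

\begin{proposition} \label{ring} {\rm (Presentation of the cohomology)}
The ring $H^*(X_B)$ is the quotient $R_B$ of the polynomial ring over $\Z$ in the $x_b$ by the relations
$$x_bx_c=0\quad(b,c\text{ incompatible}),\qquad\sum_{c\supset b}x_c=0\quad(|b|=2).$$
The monomials $x^a$ with $a$ admissible form a basis, and so do the monomials $h^a$.
\end{proposition}

The relations hold in $H^*(X_B)$, because incompatible blocks have disjoint divisors and $p_b$ is constant for $|b|=2$. So there is a homomorphism $R_B\to H^*(X_B)$. We define $h_b\in R_B$ by the formula of Lemma \ref{hyperplane} (a).

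\begin{lemma} \label{span}
The admissible monomials $x^a$ span $R_B$, and so do the admissible monomials $h^a$.
\end{lemma}

\begin{proof}
Let $c_1,\ldots,c_r$ be blocks with union $b$. Suppose that they are {\em connected}, meaning that the graph joining two of them when they share a marking is connected. We claim that
\begin{equation} \label{zero}
x_{u_1}\cdots x_{u_r}=0\quad\text{if $u_i\supset c_i$ and $u_i\not\supset b$ for all $i$.}
\end{equation}
Indeed, if the $u_i$ were pairwise compatible, distinct maximal ones would share no marking. By connectedness there would be only one maximal $u_i$, and it would contain $b$. Note also that for $c\subset b$, the difference $h_b-h_c$ is the sum of the $x_u$ with $u\supset c$ and $u\not\supset b$.

The height is bounded in each degree. So it suffices to write each inadmissible monomial as an integer combination of monomials of the same kind and of greater height.

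Suppose that the support $\cN$ contains incompatible blocks $c,c'$, and put $b=c\cup c'$. We have $x_cx_{c'}=0$, and $(h_b-h_c)(h_b-h_{c'})=0$ by \eqref{zero}. The second equation expresses $h_ch_{c'}$ through monomials of greater height.

Suppose instead that the blocks of $\cN$ are compatible, and that $a_b\ge m-1$ for some $b\in\cN$ with $m$ inputs. Let $c_1,\ldots,c_k$ be the inputs of $b$ that are blocks. Choose one element from each input, taking a marking from each $c_q$, and let $i$ be one of the chosen markings. The $m-1$ pairs formed by $i$ and another chosen element, together with $c_1,\ldots,c_k$, are connected and have union $b$. For each such pair $d$ we have $h_b=h_b-h_d$. Hence \eqref{zero} gives
$$x_{c_1}\cdots x_{c_k}h_b^{m-1}=0,\qquad(h_b-h_{c_1})\cdots(h_b-h_{c_k})h_b^{m-1}=0 .$$
These equations express $x_{c_1}\cdots x_{c_k}x_b^{m-1}$ and $h_{c_1}\cdots h_{c_k}h_b^{m-1}$, which divide $x^a$ and $h^a$, through monomials of greater height.
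\end{proof}

\begin{lemma} \label{triangular} {\rm (Triangular pairing)}
There are classes $\zeta_a\in H_*(X_B)$, indexed by the admissible exponents, such that the matrix $\langle h^{a'},\zeta_a\rangle$ is triangular with diagonal entries $1$.
\end{lemma}

\begin{proof}
Let $\cN$ be the support of $a$ with $B$ added. Whenever $v\in\cN$ has a starred block among its inputs, add the block $u^*$ for each input $u$ of $v$ that is a plain block or a marking. The result is a tree $\Gamma$. The blocks of $\cN$ keep their numbers of inputs, and each new block has two inputs. So $d_v=\dim X_{\Gamma(v)}=|\Gamma(v)|-2$ is at least $a_v$ for every $v\in\Gamma$. Put
$$\zeta_a=\prod_{v\in\Gamma}h_v^{d_v-a_v}\cap[X_\Gamma].$$
For a block $b$, let $v(b)$ be the smallest vertex of $\Gamma$ containing it. By Lemma \ref{hyperplane} (b), the number $\langle h^{a'},\zeta_a\rangle$ is a product of integrals over the factors $X_{\Gamma(v)}$. It vanishes unless
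$$\sum_{v(b)=v}a'_b=a_v\quad\text{for all $v\in\Gamma$.}$$
In that case the height of $a'$ is at most that of $a$, with equality only if $a'=a$. For $a'=a$ each integral is $1$, since $p_{\Gamma(v)}$ is birational.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ring}]
By Lemmas \ref{span} and \ref{triangular}, the admissible $h^a$ form a basis of $R_B$, and $R_B$ embeds in $H^*(X_B)$ as a direct summand. The admissible $x^a$ span $R_B$ and are equal in number, so they also form a basis. If $*\notin B$, the embedding is surjective by Keel's theorem. In particular, a set of markings $S$ has exactly $r(S)$ admissible exponents.

For $B=N^*$ it suffices to show that the number of admissible exponents is \eqref{rank}. Given an admissible $a$, let $S_1^*,\ldots,S_q^*$ be the minimal starred blocks in its support. Each has at least three inputs, so $|S_j|\ge2$ and $a_{S_j}=0$. Let $P$ be the partition of $N$ into the $S_j$ and singletons.

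Restrict $a$ to the blocks properly contained in $S_j$, and give $S_j$ the exponent $a_{S_j^*}-1$. This is an admissible exponent for $S_j$, because $S_j^*$ has one more input than $S_j$ would have, namely $*$. Now consider a block of the support that is contained in no $S_j^*$. Its markings form a union of at least two parts of $P$, and it is starred exactly when one of these parts is not a singleton. Blocks of this kind correspond bijectively to blocks of the set $P$, and the correspondence preserves compatibility and numbers of inputs. So these blocks give an admissible exponent for $P$.

Conversely, any partition $P$ with admissible exponents for $P$ and for its parts arises in this way from a unique $a$. This gives the count \eqref{rank}.
\end{proof}

\begin{remark}
By Theorem \ref{main}, the $\Delta_b$ generate the group of Cartier boundary divisors. The linear relation for $\{i,*\}$ says that $-x_B$ is the sum of the divisors of type II, and that for $\{i,j\}$ then comes from the divisor of $\ell_{ij}/\ell_{i*}$. So the cohomology is generated by the Cartier boundary divisors, modulo the divisors of the differences and the products of disjoint divisors. This is the presentation suggested in \cite[Remark 2.17]{NWZ}.
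\end{remark}

\begin{proof}[Proof of Theorem \ref{dual}]
Let $B=N^*$. The presentations of $R_B$ and $R_{B'}$ differ only by the generators of $J$. So $x_b\mapsto x_b$ defines a surjection
$$\rho:H^*(X)\to H^*(\ol M_{n+2})$$
with kernel $J$. On both sides the top degree is generated by the class $h_B^{n-1}$, which has integral $1$. Therefore
\begin{equation} \label{integrals}
\langle\gamma,\beta\cap[X]\rangle=\int_{\ol M_{n+2}}\rho(\gamma)\rho(\beta)\qquad\text{for all $\beta,\gamma\in H^*(X)$.}
\end{equation}
The groups $H^*(X)$ and $H_*(X)$ are dual lattices by Proposition \ref{homology}, and the Poincar\'e pairing on $\ol M_{n+2}$ is unimodular. So \eqref{integrals} shows that the cap product with $[X]$ has kernel $J$, and that its image is the annihilator $J^\perp$ of $J$. This is a direct summand. Its annihilator is $J$, because $H^*(X)/J$ is free.

Condition (d) says that $z\in J^\perp$, so (b), (c) and (d) are equivalent. The group $H^*(\ol M_{n+2})$ is spanned by the classes of its strata, which are the monomials $\prod_{b\in T-\{B\}}x_b$ with $T\in\cT_k$. By Lemma \ref{proper}, the image of the cap product is therefore spanned by the classes $[\Delta_T]$. Theorem \ref{main} now gives the equivalence of (a) and (b).

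The admissible exponents for $B'$ are those for $B$ whose support contains no two blocks with intersection $\{*\}$. The remaining admissible monomials $x^a$ lie in $J$, and so form a basis of $J$. For $2\le j\le n-2$, one of them is $x_{\{1,2,*\}}x_{\{3,4,*\}}x_B^{j-2}$. For $j\le1$ the ideal vanishes by definition, and for $j=n-1$ it vanishes because $\rho$ is bijective in the top degree.
\end{proof}

\section{Morphisms of CohFT algebras} \label{morphisms}

In this section we apply the preceding results to morphisms. Homology and cohomology now have coefficients in a commutative $\Q$-algebra $\Lambda$.

\subsection{Classification of morphisms}

We first recall the definitions from \cite[Section 2]{NWZ}. A {\em CohFT algebra} is a $\Lambda$-module $V$ with $S_n$-invariant multilinear maps $\mu^n:V^n\times H^*(\ol M_{n+1})\to V$, $n\ge2$, such that
\begin{equation} \label{algebra}
\mu^n(\alpha;\beta x_I)=\mu^{n-|I|+1}\big(\mu^{|I|}(\alpha_I;\cdot),\alpha_{N-I};\cdot\big)(\beta|_{\Delta_I})
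\end{equation}
for every block $I\ne N$. Here $\alpha_I=(\alpha_i)_{i\in I}$, and the K\"unneth components of the restricted class are inserted at the dots. The formal products on the tangent spaces are
$$\alpha_1\star_\gamma\alpha_2=\sum_{n\ge0}\mu^{n+2}(\alpha_1,\alpha_2,\gamma,\ldots,\gamma;1)/n!\,.$$

Let $V,W$ be CohFT algebras, and let $\phi^n:V^n\times H^*(\ol M_{n,1}(\bA))\to W$, $n\ge1$, be $S_n$-invariant multilinear maps. For a tree $\Gamma$ and $\beta\in H^*(X_\Gamma)$, define $\phi_\Gamma(\alpha;\beta)$ by composing along $\Gamma$. We use $\mu_V$ at the plain vertices, $\phi$ at the colored ones and $\mu_W$ at the infinite ones, and insert the K\"unneth components of $\beta$.

\begin{definition} {\rm (Flat morphisms and $\star$-maps)}
\begin{enumerate}
\item The maps $\phi^n$ form a {\em flat morphism} if
\begin{equation} \label{splitting}
\phi^n(\alpha;\beta\delta)=\sum_{\Gamma\in\cG_1}l(\Gamma)\,\phi_\Gamma(\alpha;\beta|_{X_\Gamma})
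\end{equation}
for every Cartier boundary divisor $\sum l(\Gamma)X_\Gamma$ with dual class $\delta$.
\item A {\em formal map} $f(\gamma)=\sum_{n\ge1}f^n(\gamma,\ldots,\gamma)/n!$ is a sequence of symmetric multilinear maps $f^n:V^n\to W$. It is a {\em $\star$-map} if, to all orders in $\gamma$,
\begin{equation} \label{star}
D_\gamma f(\alpha_1\star_\gamma\alpha_2)=D_\gamma f(\alpha_1)\star_{f(\gamma)}D_\gamma f(\alpha_2).
\end{equation}
\end{enumerate}
\end{definition}

By \cite[Proposition 2.16]{NWZ}, a flat morphism determines a $\star$-map with $f^n=\phi^n(\,\cdot\,;1)$.

\begin{theorem} \label{class} {\rm (Classification of morphisms)}
Every $\star$-map from $V$ to $W$ comes from a unique flat morphism $\phi$. Moreover, there are multilinear maps $\Phi^n:V^n\times H_*(\ol M_{n,1}(\bA))\to W$ such that
\begin{equation} \label{strong}
\Phi^n(\alpha;\beta\cap[X_\Gamma])=\phi_\Gamma(\alpha;\beta)
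\end{equation}
for every tree $\Gamma$ and every $\beta\in H^*(X_\Gamma)$.
\end{theorem}

Thus in homology the splitting axiom holds along every stratum, whether or not it is Cartier.

\begin{proof}
By Proposition \ref{ring}, every cohomology class of positive degree is a sum of classes $\beta\delta$ as in \eqref{splitting}. The right-hand side of \eqref{splitting} involves $\phi^m$ only for $m<n$. Uniqueness follows by induction on $n$.

Let $f$ be a $\star$-map. For a tree $\Gamma$, let $f_\Gamma(\alpha)$ be the composition along $\Gamma$ of the operations $\mu_V(\,\cdot\,;1)$, $f^m$ and $\mu_W(\,\cdot\,;1)$. We claim that $\Gamma\mapsto f_\Gamma(\alpha)$ satisfies all vertex relations. At an uncolored vertex this follows from \eqref{algebra} with $\beta=1$, since the divisor \eqref{div} has zero class.

For a colored vertex, take the part of \eqref{star} of degree $n-2$ in $\gamma$, multiply it by $(n-2)!$ and polarize. The result is
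\begin{equation} \label{polarized}
\sum_{I\supset\{1,2\}}f^{n-|I|+1}\big(\mu_V^{|I|}(\alpha_I;1),\alpha_{N-I}\big)=\sum_P\mu_W^{|P|}\big(f^{|S|}(\alpha_S),S\in P;1\big),
\end{equation}
where $P$ runs over the partitions of $N$ that separate $1$ and $2$. This is the vertex relation for $\ell_{12}/\ell_{1*}$. By symmetry the relation holds for each $\ell_{ij}/\ell_{i*}$, and the remaining relations are differences of these. This proves the claim.

By Proposition \ref{homology}, the formula $\Phi^n(\alpha;[X_\Gamma])=f_\Gamma(\alpha)$ defines $S_n$-invariant multilinear maps on homology. Put
$$\phi^n(\alpha;\beta)=\Phi^n\big(\alpha;\beta\cap[\ol M_{n,1}(\bA)]\big),$$
so that $\phi^n(\,\cdot\,;1)=f^n$.

Regard $\mu_V$ and $\mu_W$ as maps on homology, by Poincar\'e duality. The boundary of $\ol M_m$ has normal crossings, so iterating \eqref{algebra} shows that their value on a stratum is the composition of the operations $\mu(\,\cdot\,;1)$ along its tree. Now consider two maps on $H_*(X_\Gamma)=\bigotimes_vH_*(X_{\Gamma(v)})$. The first is push-forward followed by $\Phi^n$. The second is the composition of $\mu_V$, $\Phi$ and $\mu_W$ along $\Gamma$. They agree on products of strata, and these span. So they are equal, which gives \eqref{strong}.

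Finally, if $\delta$ is dual to $\sum l(\Gamma)X_\Gamma$, then
$$\beta\delta\cap[\ol M_{n,1}(\bA)]=\sum l(\Gamma)\,\beta\cap[X_\Gamma].$$
Applying $\Phi^n$ and using \eqref{strong} gives \eqref{splitting}.
\end{proof}

A general morphism in the sense of \cite{NWZ} has in addition a {\em curvature} $w_0\in W$. Its splitting axiom is \eqref{splitting} with $\mu_W$ replaced by
\begin{equation} \label{shift}
\tilde\mu^r(w;\beta)=\sum_{k\ge0}\mu_W^{r+k}(w,w_0,\ldots,w_0;\pi^*\beta)/k!,
\end{equation}
where $\pi$ forgets the last $k$ markings. As in \cite{NWZ}, we assume that these sums are finite. It also suffices that $W$ be complete for a filtration which is additive under the $\mu_W^r$, and that $w_0$ have positive filtration degree.

\begin{corollary} \label{curved} {\rm (Curved morphisms)}
Morphisms from $V$ to $W$ with curvature $w_0$ correspond bijectively to formal maps with constant term $w_0$ that satisfy \eqref{star}.
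\end{corollary}

\begin{proof}
We have $\pi^*x_I=\sum_Kx_{I\cup K}$, where $K$ runs over the sets of forgotten markings. On each $\Delta_{I\cup K}$ the map $\pi$ is a product of forgetful maps. Hence the maps \eqref{shift} satisfy \eqref{algebra}. The product of the resulting CohFT algebra at $w$ is $\star_{w_0+w}$. Apply Theorem \ref{class} with this algebra as the target.
\end{proof}

\subsection{Composition of morphisms}

Composition is defined in \cite[Section 3.4]{NWZ} as a relation between three morphisms, using the moduli space $\ol M_{n,2}(\bA)$ of stable lines with two scalings $\lambda_1,\lambda_2$. Such a line is determined by the ratio $\eps=\lambda_2/\lambda_1$ and the two stable lines obtained by keeping one scaling. Accordingly we regard $\ol M_{n,2}(\bA)$ as a subspace of $X\times X\times\P^1$, where $X=X_{N^*}$.

Let $Y$ be the part where $\eps\in\C$, with fibers $Y_\eps$. For $\eps\ne0$ the fiber is the graph of rescaling by $\eps$, and we identify it with $X$. The fiber $Y_0$ is the union, over all partitions $P$ of $N$, of the subvarieties
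$$Y_P\cong X_{P^*}\times\prod_{S\in P}X_{S^*}.$$
These are embedded by gluing, with $\lambda_2$ on the first factor and $\lambda_1$ on the others.

Let $\phi_{ij}:V_i\to V_j$, $0\le i<j\le2$, be flat morphisms. One says that $\phi_{02}$ is a {\em composition} of $\phi_{01}$ and $\phi_{12}$ if
\begin{equation} \label{triangle}
\phi_{02}^n(\alpha;\beta|_{Y_1})=\sum_P\phi_{12}^{|P|}\big(\phi_{01}^{|S|}(\alpha_S;\cdot),S\in P;\cdot\big)(\beta|_{Y_P})
\end{equation}
for all $n$ and all $\beta\in H^*(\ol M_{n,2}(\bA))$.

\begin{theorem} \label{compose} {\rm (Composition of flat morphisms)}
Equation \eqref{triangle} holds if and only if the $\star$-maps of the three morphisms satisfy $f_{02}=f_{12}\circ f_{01}$. In particular, $\phi_{01}$ and $\phi_{12}$ have a unique flat composition, and composition is associative.
\end{theorem}

\begin{lemma} \label{family}
The set $Y$ is closed in $X\times X\times\C$, and $\eps:Y\to\C$ is smooth at the general point of each $Y_P$. The inverse image of the set $U_P$ of \eqref{UP} under the first projection $Y_0\to X$ is $X_{P^*}\times\prod_{S\in P}U_S$.
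\end{lemma}

\begin{proof}
Let $(\xi_1,\xi_2)$ be a point of $Y_0$, or a limit of points of $Y_\eps$ as $\eps\to0$. Then $\xi_1$ and $\xi_2$ have the same underlying stable curve, and every difference that is finite on $\xi_1$ vanishes on $\xi_2$. Suppose that $\xi_1\in U_P$. Each part $S$ of $P$ with $|S|\ge2$ is a block of the underlying stable curve. The corresponding component of $\xi_2$ has zero scaling, because the differences within $S$ vanish. So $(\xi_1,\xi_2)$ lies in $X_{P^*}\times\prod U_S\subset Y_P$. This proves the first and last assertions.

Choose a marking $i_S$ in each part $S$ of $P$, and one part $S_0$. With $\lambda_1=dz$, the functions
$$u_i=z_i-z_{i_S}\quad(i\in S-\{i_S\}),\qquad w_S=\eps(z_{i_S}-z_{i_{S_0}})\quad(S\ne S_0),\qquad\eps$$
are regular near a general point of $Y_P$. Conversely, put $z_i=u_i+w_S/\eps$, with $u_{i_S}=0$ and $w_{S_0}=0$. The cross-ratios and the differences for both scalings extend to $\eps=0$ as morphisms to $\P^1$, for general $u$ and $w$. The two maps are mutually inverse, so $(u,w,\eps)$ is a chart on $Y$.
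\end{proof}

\begin{proof}[Proof of Theorem \ref{compose}]
For $\beta=1$, equation \eqref{triangle} reads
\begin{equation} \label{chain}
f_{02}^n(\alpha)=\sum_Pf_{12}^{|P|}\big(f_{01}^{|S|}(\alpha_S),S\in P\big),
\end{equation}
which says that $f_{02}=f_{12}\circ f_{01}$.

Conversely, assume \eqref{chain}. The strata of the $Y_P$ stratify $Y_0$. They are indexed by trees with two levels of colored vertices, and each closed stratum is a product with one factor for each vertex. To such a tree assign the composition of the operations $f_{01}^m$, $f_{12}^m$ and $\mu_{V_i}(\,\cdot\,;1)$ along it. As in the proof of Theorem \ref{class}, this assignment satisfies all vertex relations. By the last assertion of Lemma \ref{family} and the filtration of $X_{P^*}$ in the proof of Proposition \ref{homology}, both parts of Lemma \ref{chow} apply to $Y_0$. We obtain a multilinear map
$$\Psi:V_0^n\times H_*(Y_0)\to V_2 .$$
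On $H_*(Y_P)$ it is the composition of $\Phi_{12}$ with the maps $\Phi_{01}$, since this holds on strata.

The map $\eps:Y\to\C$ is proper, and is a trivial fibration over $\C^\times$. So $Y$ deformation retracts onto the inverse image of any closed disk around $0$, and for a small disk this has the homotopy type of $Y_0$. Hence we may regard $\Psi$ as defined on $H_*(Y)$.

Let $\Gamma$ be a tree, and let $Z\subset Y$ be the closure of $X_\Gamma\times\C^\times$. Form the fiber product over $\C$ of the spaces $Y$ for the colored vertices of $\Gamma$, and multiply it by the factors $X_{\Gamma(v)}$ for the uncolored vertices. Gluing embeds the result in $Y$ as a closed subset that agrees with $Z$ over $\C^\times$. By Lemma \ref{family}, it is smooth over $\C$ at the general points of its zero fiber. So the divisor of $\eps$ on $Z$ is the sum, with multiplicities one, of the strata obtained from $\Gamma$ by replacing each colored vertex with some $Y_P$. This divisor is homologous in $Y$ to $X_\Gamma\subset Y_1$.

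By \eqref{chain} it follows that $\Psi(\alpha;[X_\Gamma])=(f_{02})_\Gamma(\alpha)$. Thus $\Psi$ restricts to $\Phi_{02}^n$ on $H_*(Y_1)$. The case $\Gamma=\{N^*\}$ of the homology above gives $\beta\cap[Y_1]=\sum_P\beta\cap[Y_P]$ in $H_*(Y)$. Applying $\Psi$ yields \eqref{triangle}. The last assertion follows from Theorem \ref{class}, since a composition of $\star$-maps is a $\star$-map.
\end{proof}

\begin{remark} {\rm (Reduction in stages)}
The conjecture on quantum reduction in stages in \cite[Section 3.4]{NWZ} asserts that three quantum Kirwan morphisms satisfy the composition relation, and an equality of formal maps is noted there as a consequence. By Theorem \ref{compose}, the two statements are equivalent whenever the three morphisms are flat.
\end{remark}

\end{document}
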